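\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz,xspace}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wone}{\textsf{W[1]}}
\newcommand{\PDE}{\textsc{PDE}\xspace}
\newcommand{\DE}{$D$-\textsc{Extension}\xspace}
\newcommand{\AS}{\textsc{Alternating Sums}\xspace}
\newcommand{\WS}{\textsc{Weighted Sum}\xspace}
\newcommand{\problembox}[1]{\medskip\noindent\fbox{\parbox{0.95\textwidth}{#1}}\medskip}

\title{Extending Straight-Line and Few-Slope Planar Drawings is W[1]-Hard}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{straight-line drawings, slopes, extension problems, parameterized complexity}

\begin{document}
\maketitle

\begin{abstract}
Can a planar drawing be completed efficiently when only $\kappa$ vertices and edges are missing? For orthogonal drawings with a connected predrawn part, Bhore, Ganian, Khazaliya, Montecchiani and N\"ollenburg gave a fixed-parameter algorithm, and suggested that their approach might reach more general geometric styles. We show that tractability ends at two slopes. Extending a planar straight-line drawing is \Wone-hard parameterized by $\kappa$, even if the predrawn part is a simple polygon on a grid of polynomial size. With coordinates in binary, the Exponential Time Hypothesis excludes time $f(\kappa)\cdot|\I|^{o(\kappa)}$ on instances of size $|\I|$, even if the task is to draw one subcubic tree in a simple polygon. This exponent is optimal up to a constant factor. We prove both lower bounds also for simple polygons and every fixed set of at least three rational slopes, which covers octilinear drawings. Finally, orthogonal extension itself becomes \Wone-hard without the connectivity assumption.
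\end{abstract}

\section{Introduction}

In a drawing extension problem we are given a graph $G$, a subgraph $H$ and a drawing $\Gamma(H)$. The rest of $G$ has to be added in the same style, without moving anything that is already drawn. This is what one needs to keep a picture stable while the graph grows. Since little is usually added at a time, the central question is whether the problem is fixed-parameter tractable with respect to the number $\kappa$ of missing vertices and edges.

When edges may be curves, the answer is often positive. Planar drawings can be extended in linear time~\cite{ADF}, and there are fixed-parameter algorithms for 1-planar~\cite{EGH} and upward planar drawings~\cite{CGK}. Much less is known when edges consist of few straight segments. Bhore et al.~\cite{BGKMN} gave a fixed-parameter algorithm for bend-minimal orthogonal drawings when $G$ and $H$ are connected, and proposed drawings with a bounded number of slopes as a further target. For the most basic geometric style, planar straight-line drawings, the problem is called \textsc{Partial Drawing Extensibility} (\PDE). It has been known to be \textsf{NP}-hard for twenty years~\cite{Pat}. To our knowledge, its complexity with respect to $\kappa$ has remained open.

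There was reason to hope for an algorithm when $H$ is connected. The inner faces of $\Gamma(H)$ then have no holes, and the algorithms in~\cite{BGKMN,CGK} rely on tree-like decompositions of such faces.

\subparagraph{Contributions.}
We settle the parameterized complexity of the extension problem for straight-line drawings and for drawings with a fixed set of slopes.
\begin{itemize}
\item \PDE is \Wone-hard, even if $\Gamma(H)$ is a simple polygon and the missing edges form a subcubic tree. Under the Exponential Time Hypothesis (ETH), the simple $|\I|^{\bigoh(\kappa)}$-time algorithm is essentially optimal on these instances (\cref{thm:tree}).
\item \PDE remains \Wone-hard for simple polygons on a grid of polynomial size (\cref{thm:grid}).
\item For every finite set of at least three rational slopes, extending a simple polygon without bends is \Wone-hard on a polynomial grid. With binary coordinates it has the same tight lower bound under ETH (\cref{thm:slopes}).
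\item Extending an orthogonal drawing without bends is \Wone-hard if the graphs may be disconnected (\cref{thm:disc}).
\end{itemize}
So the algorithm of~\cite{BGKMN} needs both the restriction to two slopes and connectivity.

A tree-like face does not help because a single edge can carry a number with many digits. In \cref{sec:sl} this number is the slope of the edge, and a zigzag path adds up such slopes. The main difficulty is to confine a slope to an arbitrary finite set, using a constant number of missing vertices and no holes. We use a path that curls back until it nearly touches itself. This forces one of its edges to be almost tangent to a parabola, and a comb along the parabola then blocks all unwanted tangents.

That construction needs openings of very precise position and width. In \cref{sec:grid} we remove this precision from the input. Each precise corner of the polygon is replaced by a short missing path, which computes the position of the corner one digit at a time. \Cref{sec:slopes} treats fixed sets of slopes. There the missing graph is a grid whose rows store numbers and whose columns check linear equations.

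\subparagraph{Related work.}
Mchedlidze, N\"ollenburg and Rutter~\cite{MNR} solved \PDE in linear time when $G$ has a fixed embedding and $\Gamma(H)$ is a convex drawing of a biconnected graph. Andreola et al.~\cite{ACD} recently proved that for biconnected $H$ the problem is \textsf{NP}-hard, and fixed-parameter tractable in the vertex cover number of $G$. Their hardness proof lets many missing vertices choose between faces, and they leave the case of a fixed embedding open. Our lower bounds do not depend on any choice of embedding. Orthogonal extension was introduced by Angelini, Rutter and Sandhya~\cite{ARS}.

Several of our ingredients have predecessors. Lubiw, Miltzow and Mondal~\cite{LMM} proved that drawing a graph in a closed polygonal region with holes is $\exists\mathbb{R}$-complete. We borrow from them the idea of computing with vertices that slide along segments and edges that pivot around corners. Kostitsyna et al.~\cite{KLPS} encoded sums in minimum-link paths among holes. Kahan and Snoeyink~\cite{KS} showed that the coordinates of a minimum-link path in a simple polygon can gain digits at every link, and \cref{sec:grid} uses this effect to produce prescribed digits. The number problems we start from are variants of those in~\cite{ALW,PW}.

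\section{Preliminaries and Basic Tools}

For fixed-parameter tractability, \Wone-hardness and ETH we refer to~\cite{CFK}. All distances are measured in the maximum norm.

\subparagraph{Basic definitions.}
In a \emph{planar} drawing, vertices are distinct points, no edge passes through a vertex, and two edges meet only in a common endpoint. For a set $D\subseteq\mathbb{R}\cup\{\infty\}$ of slopes, a \emph{$D$-drawing} is a planar drawing whose edges are polylines with all slopes in $D$. We count $\infty$ as rational. The sets $\{0,\infty\}$ and $\{0,\pm1,\infty\}$ give \emph{orthogonal} and \emph{octilinear} drawings.

\subparagraph{Problem Statement.}
For each fixed $D$ we consider the following problem.

\problembox{\DE\\
\textbf{Input:} A planar graph $G$, a subgraph $H$, a $D$-drawing $\Gamma(H)$ with rational coordinates, and an integer $\beta\ge0$.\\
\textbf{Question:} Does $G$ have a $D$-drawing that agrees with $\Gamma(H)$ on $H$ and has at most $\beta$ bends on the other edges?}

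\PDE is the case in which all slopes are allowed, $\Gamma(H)$ has no bends and $\beta=0$. The vertices and edges outside $H$ are \emph{missing}, and $\kappa$ is their total number. An \emph{anchor} is a vertex of $H$ incident to a missing edge. We write $|\I|$ for the bit length of an instance $\I$. Instances lie on a \emph{polynomial grid} if their coordinates are integers of absolute value $|V(G)|^{\bigoh(1)}$. Our reductions need not verify that $G$ is planar, as a non-planar $G$ certifies a negative answer.

The following upper bound is standard; see~\cite{ACD} for a similar formula.

\begin{observation}\label{obs:xp}
\PDE can be solved in time $|\I|^{\bigoh(\kappa)}$ for $\kappa\ge1$. So can \DE with $\beta=0$, for every finite set $D$ of rational slopes.
\end{observation}
\begin{proof}
The requirements form a Boolean combination of sign conditions on $|\I|^{\bigoh(1)}$ polynomials of degree at most two, in at most $2\kappa$ unknown coordinates. An existential sentence with $v$ real variables and $P$ polynomials of degree at most $d$ can be decided in time $(Pd)^{\bigoh(v)}$ times a polynomial in its length~\cite{Ren}.
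\end{proof}

\subparagraph{Basic Tools.}
A vector over $\{-1,0,1\}$ is \emph{alternating} if its nonzero entries alternate in sign.

\problembox{\AS\\
\textbf{Input:} An integer $W\ge1$, nonempty sets $S_1,\dots,S_m\subseteq\{-W,\dots,W\}$, and a matrix $A\in\{-1,0,1\}^{r\times m}$ with $r\ge1$ alternating rows.\\
\textbf{Question:} Is there a vector $a\in S_1\times\dots\times S_m$ with $Aa=0$?}

\begin{lemma}\label{lem:sums}
\textup{(a)} \AS is \Wone-hard parameterized by $m+r$, even if $W$ is written in unary.
\textup{(b)} Under ETH it cannot be solved in time $f(m)\cdot|\I|^{o(m)}$ for any $f$, even if $A$ is the single row $(1,-1,1,\dots)$.
\end{lemma}
\begin{proof}
(a) We reduce from \textsc{Multicolored Clique}~\cite{CFK}, with vertices $0,\dots,p-1$ and color classes $V_1,\dots,V_k$. Let $\gamma(v)=v+2pv^2$. The number $\gamma(u)+\gamma(v)$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. Let the variable $x_i$ range over $\gamma(V_i)$. For $i<j$, let $x_{ij}$ range over the numbers $\gamma(u)+\gamma(v)$, where $uv$ is an edge between $V_i$ and $V_j$. The solutions of the equations $x_i-x_{ij}+x_j=0$ correspond to the multicolored cliques. The rows are alternating if the variables are ordered as $x_1,x_{12},\dots,x_{1k},x_2,x_{23},\dots,x_k$.

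(b) By sparsification~\cite{IPZ} and the textbook reduction from \textsc{3-Sat}, ETH gives a $\delta>0$ such that \textsc{Subset Sum} with $p$ numbers of $\bigoh(p)$ bits cannot be solved in time $\bigoh(2^{\delta p})$. Split the numbers evenly into $m$ groups, and let $S_j$ be the set of subset sums of group $j$. Subtract the target from all elements of $S_1$, and negate $S_j$ for even $j$. This gives an equivalent instance of size $2^{p/m}p^{\bigoh(1)}$. For a large enough constant $m$, the supposed algorithm solves it in time $\bigoh(2^{\delta p})$.
\end{proof}

For straight-line drawings we need a single equation. In \WS, the matrix is replaced by weights $\omega_1,\dots,\omega_m\in[1,1.01]$ that are multiples of $1/\Delta$ for a given integer $\Delta\ge1$. The question is whether some $a\in S_1\times\dots\times S_m$ satisfies $\sum_j\omega_ja_j=0$. Negating every second set turns the instances of \cref{lem:sums}(b) into instances of \WS with $\Delta=1$.

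\begin{lemma}\label{lem:weights}
An instance of \AS with $W$ in unary can be turned in polynomial time into an equivalent instance of \WS with $m+1$ sets, bound $W'=mW$ and $\Delta=(201W')^r$. One of its sets is $\{-W',\dots,W'\}$.
\end{lemma}
\begin{proof}
Add the set $S_0=\{-W',\dots,W'\}$ and a zero column of $A$ for it. Put $B=201W'$ and $\omega_j=1+\sum_{i=1}^r(A_{ij}+1)B^{-i}$. Then
\[\sum_{j=0}^m\omega_ja_j=\omega_0\sum_{j=0}^ma_j+\sum_{i=1}^rB^{-i}(Aa)_i .\]
Since $|(Aa)_i|\le W'$, the last sum has absolute value less than $1$, and its first nonzero term outweighs all later ones. So the total vanishes exactly if $Aa=0$ and $\sum_ja_j=0$. The second condition can always be met by the choice of $a_0$.
\end{proof}

\section{Straight-Line Drawings}\label{sec:sl}

We reduce \WS to \PDE. It is easier to work with walls of zero thickness, so we first show that these can be turned into a simple polygon.

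\subsection{Mazes}

A \emph{maze} consists of a connected plane graph $M$ and an abstract forest $T$. The edges of $M$ are horizontal and vertical segments. Its only cycle is a rectangle, the \emph{frame}, which encloses the rest of $M$. Each leaf of $M$ is either an \emph{anchor} or a \emph{tip}. The anchors are exactly the leaves of $T$. The other vertices of $T$ are \emph{free} and do not belong to $M$. Each component of $T$ has at least three vertices, and one of its anchors is its \emph{root}. The edge of $M$ at a root is a \emph{tether}. All other edges of $M$ are \emph{walls}.

Every anchor has a \emph{port}. By default this is the open half-plane of directions that form an obtuse angle with the edge of $M$ at the anchor. We may also choose a smaller open convex cone, bounded by axis-parallel or diagonal rays.

A \emph{routing} is a planar straight-line drawing of $T$ in which every anchor keeps its position, the edge at every anchor leaves it through its port, and the walls are met only at anchors. A routing is \emph{$\eta$-clear} if in addition
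\begin{itemize}
\item it meets the tethers only at roots,
\item every free vertex is at distance at least $\eta$ from $M$, and
\item every edge of $T$ is at distance at least $\eta$ from all vertices of $M$, except for tips and its own endpoints.
\end{itemize}
Thus edges may come arbitrarily close to tips and to each other.

\begin{lemma}\label{lem:maze}
Given a maze whose coordinates are multiples of $\eta$, one can construct in polynomial time an instance of \PDE in which $H$ is a cycle and $G=H\cup T$, such that:
\begin{enumerate}
\item if the maze has an $\eta$-clear routing, then the instance is positive;
\item if the instance is positive, then the maze has a routing.
\end{enumerate}
All coordinates of the instance are multiples of $\eta/(16\kappa+40)$.
\end{lemma}
\begin{proof}
Scale so that $\eta=1$. Put a closed square of side $1/2$ around every vertex of $M$ that is not a tip. Cover each edge between two such vertices by the convex hull of their squares. Cover each edge at a tip by the triangle spanned by the tip and the facing side of the square at the other end. Let $K$ be the union of these shapes and the outside of the frame.

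We modify $K$ in two ways. From the square of each anchor we remove its port. Into the rectangle between the two squares of each tether we cut $\kappa+2$ slots, alternately from its two sides. The slots have width and spacing $1/(4\kappa+10)$ and depth $3/8$, so each reaches past the tether. Non-adjacent edges of $M$ are at distance at least $1$, and $M$ consists of trees attached to the frame. Hence the complement of $K$ is the interior of a simple polygon with the anchors on its boundary. This polygon, with the anchors as vertices, is $\Gamma(H)$.

Let $e$ be an edge of a $1$-clear routing and $g$ an edge of $M$. If they share an anchor, then $e$ lies in its port and meets what is left of the cover of $g$ only at the anchor. Otherwise they are disjoint, and the endpoints of $e$ are at distance at least $1$ from $g$. If $g$ has no tip, then $e$ and $g$ are at distance at least $1$, since the distance of disjoint segments is attained at an endpoint. If $g$ has a tip, then $e$ neither ends in its triangle nor meets the base. It could therefore meet the triangle only by meeting both other sides, and hence $g$. So the routing extends $\Gamma(H)$.

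Conversely, in an extension every component of $T$ lies inside or outside the polygon. Outside, a path from its root to another anchor would have to pass all the slots of the tether. It would cross the line of the tether at least $\kappa+1$ times, which is impossible with at most $\kappa$ segments. So $T$ lies inside. It then respects the ports, and it avoids the walls because they lie in $K$.
\end{proof}

\subsection{Selecting a Number}

Fix an instance of \WS and put
\[N=1000\,mW,\qquad \eps=\frac1{N^3\Delta}.\]
Some vertical walls will run towards a \emph{target} point and stop short of it by an amount in $(0,\eps]$. We call their tips \emph{adjustable}. Everything in this section holds for every choice of these amounts. A \emph{door} at a point is the gap between two adjustable tips with that target, one above it and one below.

The \emph{selector} for a set $S\in\{S_1,\dots,S_m\}$ occupies the room $[0,20]\times[-5,5]$; see \cref{fig:sl}. The sides of the room are walls, except for a door at the origin. We call the numbers $\pm1/4$ and $a/N$, for $a\in S$, its \emph{marks}. The room contains the following vertical walls:
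\begin{itemize}
\item one from the floor to $(1/4,-1/100)$ and one from the ceiling to $(1/4,1/100)$;
\item one from the ceiling to an adjustable tip $F$ with target $(3,1)$;
\item for every two consecutive marks $h'<h''$, a \emph{tooth} from the floor to $(3+\xi_1,\,2-\xi_2)$, where $\xi_1=(2+h')(2+h'')/4$ and $\xi_2=(2-h')(2-h'')/4$.
\end{itemize}
The tips of the teeth have distinct $x$-coordinates and lie in $(3.7,4.3)\times(0.7,1.3)$. There are three anchors:
\begin{center}
\begin{tabular}{lll}
anchor & joined by a wall to & port\\\hline
$\hat v=(3,-1)$ & the floor & $x>3,\ y>-1$\\
$\hat u=(7,2)$ & the right side & $x<7,\ y>2$\\
$\hat z=(1/2,1/2)$ & the ceiling & $x>1/2,\ x+y<1$
\end{tabular}
\end{center}
The free vertices $v,u,z$ are adjacent to $\hat v,\hat u,\hat z$, respectively. Together with a further free vertex $w$ they form the path $w,v,u,z$. No port contains a point of the door, so $v$, $u$ and $z$ lie in the room in every routing.

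\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.85]
\draw[very thick] (0,.08)--(0,2.8)--(8,2.8)--(8,-1.6)--(0,-1.6)--(0,-.08)
(.25,2.8)--(.25,.13) (.25,-1.6)--(.25,-.13) (3,2.8)--(3,1.12)
(.5,2.8)--(.5,.5) (3,-1.6)--(3,-1) (8,2)--(7,2)
(3.8,-1.6)--(3.8,.68) (4,-1.6)--(4,.94) (4.2,-1.6)--(4.2,1.08);
\draw[red] (-1,0)--(3,0)--(5,2)--(.9,.09)--(.5,.5) (3,0)--(3,-1) (5,2)--(7,2);
\foreach \x/\y in {-1/0,3/0,5/2,.9/.09} \fill[red] (\x,\y) circle (1.8pt);
\foreach \x/\y in {3/-1,7/2,.5/.5} \filldraw[fill=white] (\x,\y) circle (2pt);
\node at (-1,.3) {$w$}; \node at (2.9,.27) {$v$}; \node at (5,2.3) {$u$};
\node at (1.05,.45) {$z$}; \node at (2.7,1.35) {$F$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=.0374]
\draw[thick] (-20,-10) rectangle (20,90);
\draw[thick] (0,-10)--(0,8.5) (0,71.5)--(0,90);
\foreach \y in {10,20,...,60} \draw[thick] (0,\y+1.5)--(0,\y+8.5);
\foreach \y in {15,25,55,65} \draw[thick] (0,\y)--(20,\y);
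\draw[thick] (-20,35)--(0,35) (-20,45)--(0,45) (-20,40)--(-10,40) (10,0)--(20,0) (10,80)--(20,80);
\draw[red] (10,0)--(-10,20)--(10,40)--(-10,60)--(10,80) (-10,20)--(5,20) (-10,60)--(5,60) (-10,40)--(10,40);
\end{tikzpicture}
\caption{Left: a selector, not to scale. Right: the maze for $m=2$, without the interiors of the selectors. Missing edges are red.}
\label{fig:sl}
\end{figure}

The segments from $(3,h)$ to $(5+h,2)$ are tangents of a parabola, and each tooth ends where two of them cross. We use this in the following form. For $\alpha_1,\alpha_2>0$, the point $(3+\xi_1,2-\xi_2)$ lies below the line through $(3+\alpha_1,2)$ and $(3,2-\alpha_2)$ exactly if $\xi_1/\alpha_1+\xi_2/\alpha_2>1$. For the tooth of $h'$ and $h''$, expanding gives
\begin{equation}\label{eq:par}
\frac{\xi_1}{2+h}+\frac{\xi_2}{2-h}=1+\frac{(h-h')(h-h'')}{4-h^2}.
\end{equation}

\begin{lemma}\label{lem:selsound}
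In every routing in which $w$ lies left of the line $x=0$, the slope $s$ of $wv$ satisfies $|3s-a/N|<41N\eps$ for some $a\in S$.
\end{lemma}
\begin{proof}
The edge $wv$ passes through the door, so it lies on a line $\ell\colon y=sx+\delta$ with $|\delta|<\eps$. It also passes between the two walls at $x=1/4$, which gives $|s|<0.041$. Its height $h=3s+\delta$ at $x=3$ therefore satisfies $|h|<1/8$. The line $\ell$ meets every tooth, so $v$ lies left of all teeth. The vertex $u$ lies above $\ell$. It has $x(u)>3$, because $\hat uu$ cannot cross the wall of $F$.

The port of $\hat z$ meets $\ell$ only in points of the edge $wv$. As $\hat z$ is above $\ell$, planarity forces $z$ to be above $\ell$ too. In particular $x(z)<2$. The edge $zu$ thus crosses the line $x+y=1$ at a point $(p,1-p)$ above $\ell$, and so $0<p<(1+\eps)/(1+s)$. It then passes below $F$, so its slope is positive and less than $(p+\eps)/(3-p)$. Hence it reaches height $2$ at a point $(x',2)$ with
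\[x'>3+(1-\eps)\frac{3-p}{p+\eps}>3+(1-\eps)\frac{2+3s-\eps}{1+3\eps}>5+h-11\eps .\]

It follows that $u$ lies right of all teeth, so $vu$ passes above their tips. Let $g$ be the line through $v$ and $u$. Its slope is positive, and it runs below $\ell$ to the left of $v$. So $(3,h)$ and $z$ lie above $g$. Then the point $(x',2)$ of $zu$ lies above $g$, and so does $(5+h-11\eps,2)$. Consequently every tooth ends below the segment from $(3,h)$ to $(5+h-11\eps,2)$, that is,
\[\frac{\xi_1}{2+h-11\eps}+\frac{\xi_2}{2-h}>1 .\]
The left side exceeds that of~\eqref{eq:par} by less than $5\eps$. Hence $(h-h')(h-h'')>-20\eps$ for all consecutive marks. Choose them with $h'\le h\le h''$. One of the two is at distance at least $1/(2N)$ from $h$, so the other is at distance less than $40N\eps$. This mark is not $\pm1/4$, since $|h|<1/8$. The claim follows from $|h-3s|<\eps$.
\end{proof}

\begin{lemma}\label{lem:selcomp}
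Let $a\in S$ and $s=a/(3N)$. If $w$ lies on the line $y=sx$ and left of $x=0$, then the selector can be routed so that it is $1/4$-clear within the room.
\end{lemma}
\begin{proof}
Let $h=3s$, so $|h|\le10^{-3}$. Start with $v=(3,h)$, $u=(5+h,2)$ and $z=(1,s)/(1+s)$. Then $zu$ has slope $1/(2+h)<1$ and passes through $(3,1)$. Since $h$ is a mark, \eqref{eq:par} shows that no tooth ends above $vu$.

Move $u$ to the left by the distance between $F$ and its target. Now $vu$ passes strictly above all teeth, and $zu$ still passes strictly below $F$. Next, by sufficiently small amounts, move $v$ to the right along $y=sx$, move $u$ up, and move $z$ in direction $(-2,1)$. This puts all three vertices into their ports and lifts $z$ off the edge $wv$. The drawing is now planar and avoids the walls. The vertices $v,u,z$ are within $1/100$ of $(3,0),(5,2),(1,0)$, which gives the clearance.
\end{proof}

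\subsection{Adding the Numbers}

We now describe the whole maze. Its frame is $[-20,20]\times[-10,40m+10]$. Let $c_j=10/\omega_j\in[9.9,10]$. The part of the line $x=0$ inside the frame is the \emph{spine}. It consists of walls, interrupted by
\begin{itemize}
\item \emph{side doors} at the heights $20i$, for $0<i<2m$, and
\item \emph{main doors} at the heights $40(j-1)+c_j$ and $40j-c_j$, for $1\le j\le m$.
\end{itemize}
The tree $T$ contains a path $w_0,\dots,w_{2m}$. Its ends are the anchors $w_0=(10,0)$ and $w_{2m}=(10,40m)$. Both are joined to the right side of the frame, and $w_0$ is the root. For $0<i<2m$, two horizontal walls at the heights $20i\pm5$ join the spine to the frame and enclose a room $B_i$.
\begin{itemize}
\item For $i=2j-1$, the room is right of the spine. It is a translated selector for $S_j$, with $w=w_i$.
\item For even $i$, the room is left of the spine. It contains an anchor at $(-10,20i)$, which is joined to the left side of the frame and is adjacent to $w_i$.
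\end{itemize}
Every piece of the spine is attached to the frame exactly once, so this is a maze. The spine cuts the remaining space into rooms $R_0,\dots,R_{2m}$, with $R_i$ on the right for even $i$ and on the left for odd $i$. Consecutive rooms $R_i$ share a main door, and the only door of $B_i$ leads to $R_i$. The tree $T$ is subcubic and has size $\bigoh(m)$.

\begin{lemma}\label{lem:comp}
If the instance of \WS has a solution, then the maze has a $1/4$-clear routing. Within distance $1/10$ of each adjustable tip, this routing consists of a single segment. That segment has slope in $(-2,2)$ and passes strictly beyond the tip.
\end{lemma}
\begin{proof}
For a solution $a$, let $s_j=a_j/(3N)$ and $\rho_j=1/10+\sum_{i\le j}\omega_is_i/5$. Then $\rho_0=\rho_m=1/10$ and $|\rho_j-1/10|<10^{-4}$. Place $w_{2j}$ at $(1/\rho_j,40j)$, which agrees with the two anchors.

The line from $w_{2j-2}$ through $(0,40(j-1)+c_j)$ has slope $-c_j\rho_{j-1}$. The line from $w_{2j}$ through $(0,40j-c_j)$ has slope $c_j\rho_j$. Both slopes have absolute value in $[0.98,1.01]$, so the lines meet within distance $1/2$ of $(-10,40j-20)$. Place $w_{2j-1}$ there. The point $(0,40j-20)$ is midway between the two points on the spine. So the line joining it to $w_{2j-1}$ has the mean slope $c_j(\rho_j-\rho_{j-1})/2=s_j$, and \cref{lem:selcomp} routes the selector. The other claims can be read off the coordinates.
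\end{proof}

\begin{lemma}\label{lem:sound}
If the maze has a routing, then the instance of \WS has a solution.
\end{lemma}
\begin{proof}
No edge meets two doors, since it would then run along the spine. For $0<i<2m$, the vertex $w_i$ has a neighbor in $B_i$. So it lies in $B_i$, in $R_i$, or in the door between them. The edge $w_iw_{i+1}$ therefore passes through a main door. It cannot also meet a side door, so $w_i$ lies in $R_i$.

Write $1/\rho_j$ for the $x$-coordinate of $w_{2j}$. Then $\rho_j>0$ and $\rho_0=\rho_m=1/10$. The height of $w_{2j}$ is within $3\eps$ of $40j$, since for $0<j<m$ it sees $(-10,40j)$ through a side door. Below, $\pm t$ denotes a number of absolute value at most $t$. The two path edges at $w_{2j-1}$ have the slopes
\[t^-=-(c_j\pm4\eps)\rho_{j-1}\qquad\text{and}\qquad t^+=(c_j\pm4\eps)\rho_j .\]
The slope of the line through $w_{2j-1}$ and $(0,y)$ is an affine function of $y$. So the third edge at $w_{2j-1}$ has slope $s_j=\lambda t^++(1-\lambda)t^-$, where the positions of the three doors give $\lambda=1/2\pm\eps/9$. Thus $2s_j=(c_j\pm7\eps)\rho_j-(c_j\pm7\eps)\rho_{j-1}$. Dividing by $c_j$ yields
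\begin{equation}\label{eq:add}
|\rho_j-\rho_{j-1}-\omega_js_j/5|\le\eps(\rho_{j-1}+\rho_j).
\end{equation}

By \cref{lem:selsound} there are $a_j\in S_j$ with $|3s_j-a_j/N|<41N\eps$. In particular, $|s_j|\le1/(1000m)$. Summing~\eqref{eq:add} over a prefix shows that $\rho^*=\max_j\rho_j$ satisfies $\rho^*\le0.11+2m\eps\rho^*$, so $\rho^*\le1$. Summing over all $j$ now gives $|\sum_j\omega_js_j|\le10m\eps$. Therefore
\[\Bigl|\sum_j\omega_ja_j\Bigr|\le N(30m\eps+42mN\eps)\le50mN^2\eps<\frac1\Delta .\]
The sum is a multiple of $1/\Delta$, so it is zero.
\end{proof}

\begin{theorem}\label{thm:tree}
\PDE is \Wone-hard parameterized by $\kappa$, and under ETH it cannot be solved in time $f(\kappa)\cdot|\I|^{o(\kappa)}$ for any function $f$. Both claims hold even if $H$ is a cycle, $G$ is subcubic and the missing edges form a tree.
\end{theorem}
\begin{proof}
Place every adjustable tip at distance $\eps$ from its target. All coordinates then have a common denominator $1/\eta\ge4$ of polynomial bit length. By \cref{lem:maze,lem:comp,lem:sound}, we obtain a polynomial-time reduction from \WS with $\kappa=\bigoh(m)$. Now apply \cref{lem:sums,lem:weights}.
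\end{proof}

Here $G$ is a subdivision of a Halin graph. Its embedding is thus unique up to reflection and the choice of the outer face, and prescribing the embedding does not make the problem easier.

\section{Moving to a Polynomial Grid}\label{sec:grid}

\Cref{thm:tree} leaves room for a fixed-parameter algorithm on inputs with small coordinates. We now exclude this as well.

Start from an instance produced by \cref{lem:weights}, and again write $m$ and $W$ for its number of sets and its bound. Then $\Delta\le N^r$. Let $L=r+2$, so that $N^{-(L+1)}\le\eps$. We can therefore choose the height of every adjustable tip to be a multiple of $N^{-(L+1)}$. All other coordinates of the maze are multiples of $1/(4N^2)$. There are $\bigoh(m)$ adjustable tips, and we replace each of them by a gadget.

\subsection{Computing a Tip Digit by Digit}

Consider an adjustable tip at the upper end of its wall; for the other tips, reflect the $y$-axis. Write the tip as $(x_0,(t+\tau_0)/N)$, where $t$ is an integer and $\tau_0\in[0,1)$. We use \emph{local coordinates}, in which $(x,y)$ stands for
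\[\Bigl(x_0+\frac{x}{10(L+1)N},\ \frac{t+y}{N}\Bigr).\]
The tip is then $(0,\tau_0)$. Let $\tau_i$ be the fractional part of $N^i\tau_0$. Then $\tau_L=0$, and each $N\tau_i-\tau_{i+1}$ is an integer. For $0\le i\le L$ put
\[\theta_0=\tau_0,\qquad\theta_i=-6-\tau_i\ \text{ for odd }i,\qquad\theta_i=-4+\tau_i\ \text{ for even }i>0 .\]
The points $(i,\theta_i)$ form a zigzag, the \emph{ideal path}. For $0\le i<L$, its $i$th segment contains the point
\[F_i=\Bigl(i+\frac1{N+1},\ \frac{N\theta_i+\theta_{i+1}}{N+1}\Bigr).\]
The key fact is that $N\theta_i+\theta_{i+1}$ is an integer. So $F_i$ has a small denominator, although $\theta_i$ may not.

The gadget is built as follows.
\begin{itemize}
\item Shorten the original wall so that it ends at $(0,-8)$. This point becomes an anchor $\hat b_0$ with port $x<0,\ y>-8$.
\item Add a \emph{floor} from $(0,-9)$ to $(L+1,-9)$, a \emph{right side} from there to $(L+1,-1)$, and a \emph{ceiling} from there to $(x(F_1),-1)$. These are walls.
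\item For $0\le i<L$, add a vertical wall with tip $F_i$. It starts at the floor if $i$ is even and at the ceiling if $i$ is odd.
\item For odd $i<L$, add an anchor $\hat b_i=(i,-8)$, joined to the floor, with port $x<i,\ y>-8$. For even $i$ with $0<i<L$, add an anchor $\hat b_i=(i,-2)$, joined to the ceiling, with port $x<i,\ y<-2$.
\item Add a root $b_L=(L,\theta_L)$, joined to the right side. The new component of the forest consists of a path $b_0,\dots,b_L$ and the edges $b_i\hat b_i$ for $i<L$.
\end{itemize}
In the original coordinates, the gadget and its ideal path lie within distance $1/100$ of the old tip $(x_0,y_0)$. They also lie in the wedge $y\le y_0-10|x-x_0|$. Hence the gadgets meet neither each other nor other walls, and replacing all adjustable tips gives a maze. We call it the \emph{coarse maze}. Its coordinates are multiples of
\[\eta=\frac1{40(L+1)N^2(N+1)} .\]

\subsection{Correctness}

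\begin{lemma}\label{lem:gsound}
Every routing of the coarse maze contains a routing of the original maze.
\end{lemma}
\begin{proof}
We show that the original tree avoids the piece $\{0\}\times(-8,\tau_0]$ that a gadget removes from its wall. We claim that for $i=L,\dots,1$:
\begin{enumerate}
\item $b_i$ lies between the heights of floor and ceiling, with $x(F_{i-1})<x(b_i)\le i$;
\item $y(b_i)\ge\theta_i$ if $i$ is even, and $y(b_i)\le\theta_i$ if $i$ is odd.
\end{enumerate}
This holds for $i=L$. Suppose it holds for $i+1$, where $i\ge0$ is even. The port of $\hat b_i$ gives $x(b_i)<i$. The edge from $b_{i+1}$ to $b_i$ cannot cross the floor, so it passes above $F_i$. We have $x(F_i)<x(b_{i+1})\le i+1$ and $y(b_{i+1})\le\theta_{i+1}<y(F_i)$. So this edge rises towards the left more steeply than the ideal path does. It therefore crosses the line $x=i$ above $\theta_i$, and $y(b_i)>\theta_i$. If $i>0$, the edge $\hat b_ib_i$ stays at heights in $(\theta_i,-2]$. The wall of $F_{i-1}$ covers all these heights, so $x(b_i)>x(F_{i-1})$. For odd $i$ the argument is the same, with up and down exchanged. This proves the claim.

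The step for $i=0$ shows that $b_0b_1$ crosses the line $x=0$ above $\tau_0$. Consider the simple closed curve through $\hat b_0,b_0,b_1,\hat b_1,(1,-9),(0,-9)$, which consists of walls and edges of the gadget. Above height $-8$ it meets the line $x=0$ only in that crossing. So it encloses the removed piece. The original tree is disjoint from the curve, and so is the wall that joins its anchor $w_{2m}$ to the frame. Hence the original tree lies outside the curve.
\end{proof}

\begin{lemma}\label{lem:gcomp}
If the instance of \WS has a solution, then the coarse maze has an $\eta$-clear routing.
\end{lemma}
\begin{proof}
Take the routing of \cref{lem:comp}. Near each old tip it consists of one segment, which misses the wedge of the gadget. For $i<L$, first place $b_i$ at $(i,\theta_i+(-1)^i\zeta)$ for a small $\zeta>0$. Since $N>1$, the edge $b_ib_{i+1}$ passes strictly above $F_i$ for even $i$ and strictly below it for odd $i$. Then move these vertices to the left by a much smaller amount, which puts them into their ports. For small $\zeta$ this is a routing, and it meets the tethers only at roots.

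It remains to check clearance. All vertices of $M$ in a gadget, except for $F_0$, lie at least one local unit below the old tip. The passing segment has slope in $(-2,2)$, so it keeps distance at least $1/(4N)$ from them in the original coordinates. For the new free vertices and edges, all required distances are at least $1/(2N)$ in local coordinates; the closest case is that of $b_i$ and the wall of $F_i$. This includes distances to the gadget on the other side of the same door. Indeed, the only wall of that gadget that comes within one local unit of the height of its old tip lies on $x=1/(N+1)$, whereas $x(b_0)<0$. So all required distances are at least $\eta$ in the original coordinates.
\end{proof}

\begin{theorem}\label{thm:grid}
\PDE is \Wone-hard parameterized by $\kappa$, even if $\Gamma(H)$ is a simple polygon on a polynomial grid, $G$ is subcubic and the missing edges form a forest.
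\end{theorem}
\begin{proof}
Apply \cref{lem:maze} to the coarse maze. By \cref{lem:weights,lem:sound,lem:gsound,lem:gcomp}, this is a polynomial-time reduction from the problem of \cref{lem:sums}(a), with $\kappa=\bigoh(mr)$. After scaling, the coordinates are integers bounded by a polynomial in $m$, $L$ and $W$. The graph $G$ has at least $\max\{m,L,W\}$ vertices, since one selector has more than $W$ teeth.
\end{proof}

\section{Boundedly Many Slopes}\label{sec:slopes}

The reductions above store numbers in slopes. When only finitely many slopes are allowed, we store them in the positions of parallel lines instead.

\subsection{Three or More Slopes}

Fix a finite set $D$ of at least three rational slopes. Choose three that are consecutive in the cyclic order, and send them to $0,1,\infty$ by a rational linear map. We may thus assume that $0,1,\infty\in D$ and that $1$ is the only slope of $D$ in $(0,\infty)$. The \emph{run} of a non-horizontal segment is the inverse of its slope. Fix an integer $C\ge1$ such that the runs allowed by $D$ have absolute value at most $C$ and differ pairwise by at least $1/C$.

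Given an instance of \AS, put
\[g_j=25mC^2W(5C^2)^{j-1},\qquad Y_j=g_1+\dots+g_j,\qquad Y=Y_{2m+1},\qquad\Lambda=10mCY,\]
with $Y_0=0$. In this subsection let $\eps=1/(2m^2)$.

\subparagraph{The polygon.}
Let $Q(x_0,y_0)$ be the open quadrant $x>x_0,\ y<y_0$. Take the union of the quadrants
\begin{align*}
&Q(Y_{2j-1}+a-\eps,\ Y_{2j}+a+\eps)&&\text{for }1\le j\le m\text{ and }a\in S_j,\\
&Q(Y_{2j}-W-1,\ Y_{2j+1}+W+1)&&\text{for }0\le j\le m,
\end{align*}
and restrict it to $0<y<Y$ and $x<(r+2)\Lambda$. For $1\le j\le2m$, attach the \emph{pocket} given by $(r+2)\Lambda\le x<(r+4)\Lambda$ and $|y-Y_j|<W+1$. The result is the interior of a simple orthogonal polygon whose left side is a staircase. Its boundary is $\Gamma(H)$.

\subparagraph{The missing graph.}
We choose \emph{patterns} $\sigma^0,\dots,\sigma^{r+1}\in\{0,1\}^{2m+1}$. Let $\sigma^0=(1,\dots,1)$ and $\sigma^{r+1}=(1,0,1,\dots,0,1)$. For $1\le i\le r$ choose $\sigma^i$ such that
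\[\sigma^i_{2j-1}=\sigma^i_{2j}\qquad\text{and}\qquad\sigma^i_{2j}-\sigma^i_{2j+1}=A_{ij}\qquad\text{for }1\le j\le m .\]
This is possible because the rows of $A$ are alternating.

The missing vertices are $p_{i,j}$, for $0\le i\le r+2$ and $1\le j\le2m$, and $z_1,\dots,z_m$. The missing edges are as follows.
\begin{itemize}
\item \emph{Row} $j$ is the path $p_{0,j},\dots,p_{r+2,j}$. Its last vertex is adjacent to two anchors, at $x=(r+3)\Lambda$ on the upper and the lower side of pocket $j$.
\item For $0\le i\le r+1$, \emph{column} $i$ is the path $p_{i,0},\dots,p_{i,2m+1}$. Its ends are the anchors $p_{i,0}=(i\Lambda,0)$ and $p_{i,2m+1}=(i\Lambda+\sum_j\sigma^i_jg_j,\ Y)$.
\item The vertex $z_j$ is adjacent to $p_{0,2j-1}$ and $p_{0,2j}$.
\end{itemize}
Every anchor subdivides a horizontal side of the polygon. We have $\kappa=\bigoh(mr)$, and we set $\beta=0$.

\begin{lemma}\label{lem:shape}
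In every extension, row $j$ is horizontal, runs from left to right, and has height $Y_j+\delta_j$ with $|\delta_j|<W+1$. The edges of column $i$ have the runs $\sigma^i_1,\dots,\sigma^i_{2m+1}$, and
\begin{equation}\label{eq:col}
\sum_{j=1}^{2m}(\sigma^i_j-\sigma^i_{j+1})\,\delta_j=0 .
\end{equation}
\end{lemma}
\begin{proof}
If $p_{r+2,1}$ were outside the polygon, it would be above its upper anchor and below its lower one. So it is inside, and by connectivity so are all missing vertices. A non-horizontal missing edge therefore has horizontal extent at most $CY$. In particular, $p_{r+2,j}$ lies in pocket $j$.

We show by induction on $j$ that $|x(p_{i,j})-i\Lambda|\le jCY$ for $i\le r+1$, and that row $j$ is horizontal and runs from left to right. For $i\ge1$, both horizontal directions at $p_{i,j-1}$ are occupied, by $H$ or by the previous row. So the edge to $p_{i,j}$ is not horizontal, and the bound follows. For $i=0$ that edge might also go horizontally to the left, but then it ends at $x>-W-1$ and the bound holds again. The $x$-coordinates along row $j$ now increase by more than $CY$ at each step, so the row is horizontal. Its last vertex gives the bound on $\delta_j$.

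The rows have distinct heights, so the edges of column $i$ have some runs $\sigma_1,\dots,\sigma_{2m+1}$. With $\delta_0=\delta_{2m+1}=0$, the position of its upper anchor gives
\[\sum_j(\sigma^i_j-\sigma_j)g_j=\sum_j\sigma_j(\delta_j-\delta_{j-1}).\]
The right side has absolute value at most $12mCW$. Suppose that $\sigma\ne\sigma^i$, and let $l$ be the last index at which they differ. Then the left side has absolute value at least
\[\frac{g_l}{C}-2C\sum_{j<l}g_j\ge\frac{g_l}{2C}>12mCW,\]
a contradiction. So $\sigma=\sigma^i$ and the right side vanishes, which is~\eqref{eq:col}.
\end{proof}

\begin{lemma}\label{lem:slopes}
An extension exists if and only if the instance of \AS has a solution.
\end{lemma}
\begin{proof}
Given a solution $a$, draw the rows horizontally with $\delta_{2j-1}=\delta_{2j}=a_j$, and let them end at $x=(r+3)\Lambda$. Equation~\eqref{eq:col} holds for every $i$. So column $i$, drawn with the runs $\sigma^i$, ends at its upper anchor. Place $z_j$ at $(Y_{2j-1}+a_j,Y_{2j}+a_j)$. The triangle at $z_j$ lies in the quadrant of $a_j$, and the other edges of column $0$ lie in the quadrants of the second kind. Everything else lies to the right of column $0$. This is an extension with the slopes $0$, $1$ and $\infty$.

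Conversely, consider an extension. By \cref{lem:shape}, column $0$ lies on the line $x=y$. Fix $j$, and let $p=p_{0,2j-1}$ and $p'=p_{0,2j}$. By planarity $z_j$ is not on that line, so neither edge at $z_j$ has a slope in $(0,\infty)$. Suppose that $z_j$ is below the line. Then $y(z_j)\le y(p)$, and $p'z_j$ reaches the height of $p$ at an $x$-coordinate between $x(p')$ and $x(p')+CY$. There it meets the first edge of row $2j-1$, a contradiction. So $z_j$ is above the line, which gives $x(z_j)\le x(p)$ and $y(z_j)\ge y(p')$.

Some quadrant contains $z_j$, and hence also the point $(x(p),y(p'))=(Y_{2j-1}+\delta_{2j-1},Y_{2j}+\delta_{2j})$. Its apex is within $W+1$ of $(Y_l,Y_{l+1})$ for some $l$. All gaps $g_i$ exceed $2W+2$, so $l=2j-1$. Thus there is an $a_j\in S_j$ for which both
\[\delta_{2j-1}-a_j+\eps\qquad\text{and}\qquad a_j+\eps-\delta_{2j}\]
are positive. Equation~\eqref{eq:col} for column $r+1$ says that these $2m$ numbers sum to $2m\eps=1/m$. Therefore $|\delta_{2j}-a_j|<1/m$ for all $j$. For $1\le i\le r$, equation~\eqref{eq:col} reads $\sum_jA_{ij}\delta_{2j}=0$. So the integer $(Aa)_i$ has absolute value less than $1$, and $Aa=0$.
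\end{proof}

\begin{theorem}\label{thm:slopes}
Let $D$ be a finite set of at least three rational slopes. Restrict \DE to instances in which $H$ is a cycle, $G$ has maximum degree four and $\beta=0$. This problem is \Wone-hard parameterized by $\kappa$, even on a polynomial grid. With coordinates in binary, it cannot be solved in time $f(\kappa)\cdot|\I|^{o(\kappa)}$ for any $f$ unless ETH fails.
\end{theorem}
\begin{proof}
The construction takes polynomial time. After scaling, its coordinates are integers of absolute value at most $2^{\bigoh(m)}rW$. For $r=1$ we have $\kappa=\bigoh(m)$, so the second claim follows from \cref{lem:sums}(b) and \cref{lem:slopes}. For the first claim use \cref{lem:sums}(a), and subdivide the bottom side of the polygon at every integer point. This is still a parameterized reduction, and all coordinates are now $\bigoh(|V(G)|)$.
\end{proof}

A linear map turns any two slopes into $0$ and $\infty$. Bhore et al.~\cite{BGKMN} proved that $\{0,\infty\}$-\textsc{Extension} is fixed-parameter tractable in $\kappa$ when $G$ and $H$ are connected. We obtain a dichotomy.

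\begin{corollary}
Let $D$ be a finite set of at least two rational slopes. For connected $G$ and $H$, \DE parameterized by $\kappa$ is fixed-parameter tractable if $|D|=2$, and \Wone-hard otherwise.
\end{corollary}

\subsection{Two Slopes Without Connectivity}

\begin{theorem}\label{thm:disc}
$\{0,\infty\}$-\textsc{Extension} is \Wone-hard parameterized by $\kappa$, even if $\beta=0$, $G$ is subcubic, and $H$ is a disjoint union of cycles drawn on a polynomial grid.
\end{theorem}
\begin{proof}
We reduce from \textsc{Grid Tiling with $\le$}~\cite{MS,CFK}, with the order reversed. We are given sets $S_{ij}\subseteq\{0,\dots,q-1\}^2$ for $1\le i,j\le k$, where $k,q\ge2$. The task is to choose $(a_{ij},b_{ij})\in S_{ij}$ such that $a_{ij}\ge a_{i+1,j}$ and $b_{ij}\ge b_{i,j+1}$ throughout. This is \Wone-hard parameterized by $k$. Put $U=q^2$ and
\[X_{ij}=(12i+4(j\bmod2))U,\qquad Y_j=12jU,\qquad Z_{ij}=Y_j+(4+4(i\bmod2))U .\]
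We draw segments called \emph{tracks} and \emph{bars}. Below, $c$ ranges over $\{0,\dots,q-1\}$.
\begin{itemize}
\item \emph{Cell} $(i,j)$ has a track $\{X_{ij}+aq+b\}\times[Y_j+b,Y_{j+1}+b]$ for every $(a,b)\in S_{ij}$. It has the three bars $[X_{ij}-1,X_{ij}+U]\times\{Y_j+tU\}$, for $t=2,6,10$.
\item The \emph{link} between $(i,j)$ and $(i+1,j)$ has the tracks $[X_{ij}+cq,\,X_{i+1,j}+cq+q-1]\times\{Z_{ij}+c\}$ and the bar $\{X_{ij}+2U\}\times[Z_{ij}-1,Z_{ij}+q]$.
\item The \emph{link} between $(i,j)$ and $(i,j+1)$ has the tracks $[12iU,(12i+5)U]\times\{Y_{j+1}+c\}$ and the bar $\{(12i+2)U\}\times[Y_{j+1}-1,Y_{j+1}+q]$.
\end{itemize}
Choose one track in every cell. Track $c$ of a link meets the chosen tracks of both its cells exactly if $a_{ij}\ge c\ge a_{i+1,j}$ for the first kind of link, and $b_{ij}\ge c\ge b_{i,j+1}$ for the second. So the choice solves the instance exactly if every link has such a track.

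Let $\Phi$ be the open $1/4$-neighborhood of all these segments. Its boundary is a union of disjoint orthogonal polygons, and we take it as $\Gamma(H)$. Each bar gets an anchor where its line leaves $\Phi$, just past one end of the bar. In a cell, we use the left end of the first bar and the right end of the second; the other choices are arbitrary. Each anchor is adjacent to a missing vertex, the \emph{marker} of its bar. The marker of a link is adjacent to two missing \emph{junctions}, one for each of its cells. The markers and junctions of a cell form a path, ordered by the heights of their bars and links. Thus $\kappa=\bigoh(k^2)$. A solution gives an extension: draw each path along its track and each edge at an anchor along its bar.

Conversely, consider an extension. The missing vertices induce a connected graph, so they all lie inside $\Phi$ or all outside. If they were outside, the first two markers of a cell would lie left and right of their respective bars. The path of at most two edges between them would then run through one of these bars and cross $H$. So they are inside, and every marker lies on the line of its bar, within $1/4$ of the bar.

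A junction is adjacent to the marker $p$ of a link and to a marker $p'$ of a cell. These differ in both coordinates, and $(x(p),y(p'))\notin\Phi$. So the junction is at $(x(p'),y(p))$. Hence the path of each cell is vertical and the path of each link is horizontal. All segments have integer endpoints, so each path stays at distance less than $1/4$ from a single track of its cell or link. If two paths share a junction, their tracks are at distance less than $1/2$ and therefore meet. This gives a solution.
\end{proof}

\section{Concluding Remarks}

Unless $\textsf{FPT}=\Wone$, the tractability of orthogonal extension carries over neither to a third slope nor to straight-line drawings, even when the predrawn part is a single polygon. By \cref{obs:xp}, the exponent $\Theta(\kappa)$ is optimal under ETH for extensions without bends.

Our tight lower bounds use coordinates in binary. On a polynomial grid we prove \Wone-hardness, but the reductions increase the parameter polynomially, and we do not know the optimal exponent there. It also remains open whether orthogonal extension is fixed-parameter tractable when the number of components of $H$ is added to the parameter.

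\end{document}
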